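\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\B{\mathbb B}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\Gr{\mathcal Gr}
\newcommand\fz{\mathfrak z}
\newcommand\fa{\mathfrak a}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newcommand\bu{\mathbf u}
\newcommand\bw{\mathbf w}
\newcommand\te{\tilde e}
\newcommand\tw{\tilde w}
\newcommand\tW{\widetilde W}
\newcommand\ld{\lambda}
\newcommand\up{\upsilon}
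\newcommand\ve{\varepsilon}
\newcommand\vp{\varpi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dom{\mathrm{dom}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}

\begin{document}
\title{Dilated Crystals and Irreducible Components of Affine Deligne-Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an unramified reductive group $G$, Nie attached a crystal element to each $J_b(F)$-orbit of irreducible components of the affine Deligne-Lusztig variety $X_\mu(b)$.
Shimada inverted this bijection for $\GL_n$ and superbasic $b$.
We invert it for all $G$, $b$ and $\mu$ by a single formula, which also gives the stabilizer of the component.
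For $\Res_{E/F}\GL_n$ and superbasic $b$, we deduce closed formulas for all top extended semi-modules.
\end{abstract}

\section{Introduction}
Fix a non-archimedean local field $F$ of any characteristic, with uniformizer $\vp$ and residue field $\mathbb F_q$.
We write $L$ for the completed maximal unramified extension of $F$, $\cO$ for its ring of integers and $\sigma$ for its Frobenius.
Let $G$ be a connected reductive group over $\cO_F$, with a maximal torus and a Borel subgroup $T\subset B$.
Put $K=G(\cO)$ and $\Gr=G(L)/K$.
A dominant cocharacter $\mu$ and an element $b\in G(L)$ define the affine Deligne-Lusztig variety
$$X_\mu(b)=\{gK\in \Gr\mid g^{-1}b\sigma(g)\in K\vp^\mu K\},$$
which we assume to be non-empty.
The $\sigma$-centralizer $J_b(F)$ of $b$ acts on the set $\Irr X_\mu(b)$ of its top-dimensional irreducible components.

Let $\B_\mu$ be the crystal of highest weight $\mu$ for the dual group.
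Let $\nu$ be the Newton point of $b$, and let $\ld_b$ be its best integral approximation.
Proving a conjecture of Chen and Zhu, Nie \cite{Nie} constructed a bijection
$$\gamma\colon J_b(F)\backslash \Irr X_\mu(b)\longrightarrow \B_\mu(\ld_b).$$
The equality of cardinalities is also due to Zhou-Zhu \cite{ZZ}.
The definition of $\gamma$ starts from a component, and it does not say where the component belonging to a given crystal element lies.

This inverse problem has been solved in several cases.
Xiao-Zhu \cite[\S4.4]{XZ} treated unramified $b$.
For minuscule $\mu$ and superbasic $b$, Hamacher-Viehmann \cite{HV} reduced it to inverting the sweep map.
For $\GL_n$, superbasic $b$ and arbitrary $\mu$, Shimada \cite[Theorem A]{Sh} used Kashiwara operators to construct a lift of the component to a convolution variety.
For minuscule $\mu$ and basic $b$, Nie \cite[Theorem 0.11]{Nie} described the components and their stabilizers by small cocharacters, and the map from these cocharacters to the crystal is studied in \cite{Sh2}.

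Two related questions have been raised.
Nie \cite[Remark 0.10]{Nie} asked for an explicit correspondence between crystal elements and the top extended semi-modules of Viehmann and Hamacher for $\Res_{E/F}\GL_n$; the paper \cite{Sh} concerns the case $E=F$.
He-Zhou-Zhu \cite[\S1.1]{HZZ} showed that the stabilizers of components are very special parahoric subgroups and asked for their conjugacy classes, and \cite[\S1]{Sh} proposes to find these from the crystal.

We solve the inverse problem wherever $\gamma$ is defined.
Let $\bb\in\B_\mu(\ld_b)$.
Since $\nu$ is in general not integral, Kashiwara operators cannot raise $\bb$ to weight $\nu$.
They can do so after a dilation $S_N\colon\B_\mu\to\B_{N\mu}$.
Suppose for a moment that $G$ is split, and write $\nu-\ld_b=\sum_\alpha d_\alpha\alpha^\vee$, where $\alpha$ runs over the simple roots.
We define $\bb^*$ and a rational cocharacter $\xi$ by
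$$\bb^*=\Bigl(\prod_\alpha \te_\alpha^{\,Nd_\alpha}\Bigr)S_N\bb,\qquad \la\alpha,\xi\ra=\frac{\ve_\alpha(\bb^*)}{N},$$
where operators with larger $d_\alpha$ act first.
Let $M$ be the Levi subgroup in which $b$ is superbasic, with $b$ normalized as in \S\ref{element}.
Choose $\tw$ in the Iwahori-Weyl group of $M$ such that $v=\tw(-\xi)$ lies in the base alcove of $M$.
The non-split case needs only a twist by $\sigma$, see \S\ref{construction}.
Let $K_v\subset G(L)$ be the parahoric subgroup of $v$, let $Q$ be the standard parabolic subgroup defined by $\nu$, and let $Z_\bb$ be the Mirkovi\'c-Vilonen cycle of $\bb$.

\begin{thm}[Theorem \ref{main}]
For all $G$, $b$, $\mu$ and $\bb\in\B_\mu(\ld_b)$, the closure of
$$\{gK\mid g\in (K_v\cap Q(L))\tw,\ g^{-1}b\sigma(g)K\in Z_\bb\}$$
in $X_\mu(b)$ is an irreducible component $C(\bb)$ with $\gamma(C(\bb))=\bb$.
Its stabilizer is $J_b(F)\cap K_v$.
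\end{thm}

For basic $b$, this also determines which orbits of a $b\sigma$-stable Iwahori subgroup meet $X_\mu(b)$ in top dimension (Corollary \ref{basic}).
In the superbasic case it answers Nie's question.
We state the answer here for $E=F$.

\begin{thm}[Theorem \ref{semi}]
Let $G=\GL_n$ and $\mu(n)\ge0$, and let $b$ be superbasic of slope $m/n$.
View $\bb$ as a Young tableau and take $N=n$.
Choose $a\in\Z^n$ with $a(i)-a(i+1)=\ve_i(\bb^*)$.
For $j\ge0$, delete the first $nj$ columns of $\bb^*$ and add the weight of the remaining tableau to $a$.
Call the result $a_j$, and put $A_j=\bigcup_i(a_j(i)+n\Z_{\ge0})$.
Up to translation, the top extended semi-module corresponding to $\bb$ is
$$A=\bigcup_i\,(a(i)+n\Z_{\ge0}),\qquad \varphi(c)=\max\{j\mid c+m-nj\in A_j\}.$$
Conversely, the $j$-th column of $\bb$ consists of those $i$ for which $a_j(i)\notin A_{j-1}$.
\end{thm}

The use of the numbers $\ve_\alpha$ goes back to \cite[Lemma 4.4.3]{XZ}, and our order of the operators is that of the Coxeter element $w'_{\max}$ in \cite[\S4.2]{Sh}.
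The new step is to apply them to the dilated crystal.
The resulting $\xi$ solves a fixed point equation for the generic distance to $Z_\bb$, and it cannot be decreased.
The equation produces the component, and the minimality determines its stabilizer.
We rely on Nie's theorem and on the fact that the stabilizers are parahoric \cite{ZZ}.

In \S\ref{notation} we set up notation.
In \S\ref{crystal} we compute distances to Mirkovi\'c-Vilonen cycles by crystals.
The construction, the precise statements and two examples are in \S\ref{statements}, and the proofs occupy \S\ref{proof}.

\section{Notations}\label{notation}
Varieties are identified with their $\overline{\mathbb F}_q$-points, and may be replaced by their perfections.

\subsection{Basic Notations}
Let $\Phi\supset\Phi_+\supset\Delta$ be the roots, positive roots and simple roots, and let $\rho$ be half the sum of $\Phi_+$.
Let $U$ be the unipotent radical of $B$.
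Put $Y=X_*(T)$ and $V=Y\otimes\mathbb R$.
For $x\in V$, we write $x_\dom$ for its dominant conjugate under the Weyl group $W_0$, and $x^\diamond$ for its $\sigma$-average.
We write $x\le x'$ if $x'-x$ is a non-negative real combination of simple coroots.
The Iwahori-Weyl group $\tW=Y\rtimes W_0$ acts on $V$ by $\vp^\ld w(x)=\ld+wx$.
We use the same letter for an element of $\tW$ and a lift to $G(L)$.

For $v\in V$, the parahoric subgroup $K_v$ is generated by $T(\cO)$ and the groups $U_\alpha(\vp^{\lceil\la\alpha,v\ra\rceil}\cO)$, $\alpha\in\Phi$.
Thus $K_0=K$ and $\tw K_v\tw^{-1}=K_{\tw v}$.
Every $y\in\Gr$ lies in an orbit $K_v\vp^\chi K/K$, where $\chi\in Y$ is unique up to the stabilizer of $v$ in $\Z\Phi^\vee\rtimes W_0$.
We put
$$\inv(v,y)=(\chi-v)_\dom.$$
Then $\inv(\tw v,\tw y)=\inv(v,y)$.
Two points in the same connected component of $\Gr$ lie in the same $K_v$-orbit if and only if $\inv(v,\cdot)$ takes the same value on them.

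\subsection{The Element $b$}\label{element}
We choose $b$ in its $\sigma$-conjugacy class as in \cite[\S0.2]{Nie}.
So $b$ is superbasic in a standard Levi subgroup $M$, and its Newton point $\nu$ in $M$ is dominant for $G$.
Moreover $b$ normalizes $T$ and the Iwahori subgroup $I_M\subset M(L)$ of the base alcove
$$\fa_M=\{x\in V\mid 0<\la\alpha,x\ra<1\text{ for }\alpha\in\Phi_M\cap\Phi_+\}.$$
Let $H\supset M$ be the centralizer of $\nu$.
Let $P=MU_P$ and $Q=HU_Q$ be the corresponding standard parabolic subgroups.
The element $\theta=b\sigma$ acts affinely on $V$, and on $G(L)$ by $g\mapsto b\sigma(g)b^{-1}$.
On $H(L)$ it is the Frobenius of the inner form $J_b$, and $J_b(F)=G(L)^\theta=H(L)^\theta$.

By \cite[Lemma 3.1.1]{CKV}, the adjoint group of $M$ is a product of groups $\Res_{E/F}\PGL_n$.
In each factor the Kottwitz invariant $m\in\Z/n$ of $b$ is prime to $n$, so $\theta$ permutes the walls of $\fa_M$ belonging to this factor transitively.
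Hence the linear part of $\theta$ has fixed space
$$\fz=\{z\in V^\sigma\mid \la\alpha,z\ra=0\text{ for }\alpha\in\Delta_M\}.$$
Put $\fz_\Q=\fz\cap Y_\Q$.
Choose one connected component of $\Delta_M$ from each $\sigma$-orbit of components, and let $\Delta^\circ$ be their union.

By definition \cite[\S2.1]{HV}, $\ld_b\in Y/(1-\sigma)Y$ is the largest lift of the Kottwitz point $\kappa_G(b)$ with $\ld_b^\diamond\le\nu$.
After adding coroots of $M$ to a lift of $\kappa_M(b)$, we find a lift $\chi\in Y$ with
\begin{equation}\label{d}
\nu-\chi^\diamond=\sum_{\alpha\in\Delta^\circ}d_\alpha(\alpha^\vee)^\diamond,\qquad 0\le d_\alpha<1.
\end{equation}
This $\chi$ represents $\ld_b$, so $\ld_b$ lifts $\kappa_M(b)$.
On a component $\{\alpha_1,\dots,\alpha_{n-1}\}$ of $\Delta^\circ$, the number $d_{\alpha_i}$ is the fractional part of $im/n$.
These numbers are non-zero and distinct, and their sum is $(n-1)/2$.
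The defect of $b$ is $|\Delta^\circ|$.
So the formula $\dim X_\mu(b)=\la\rho,\mu-\nu\ra-\frac12\mathrm{def}(b)$ of \cite{Viehmann,Ham,Zhu} becomes
\begin{equation}\label{dim}
\dim X_\mu(b)=\la\rho,\mu+\ld_b\ra-\la2\rho,\nu\ra.
\end{equation}

\subsection{Extended Semi-Modules}\label{ESM}
Here $G=\Res_{E/F}\GL_n$, with $E/F$ unramified of degree $f$.
We identify $G(L)$ with $\GL_n(L)^f$ so that $\sigma(g)_k=\sigma(g_{k+1})$, with indices modulo $f$.
Let $\eta=\left(\begin{smallmatrix}0&\vp\\1_{n-1}&0\end{smallmatrix}\right)$ and $b=(\eta^{m_1},\dots,\eta^{m_f})$, where $(m_1,\dots,m_f)=(0,\dots,0,m)$ and $m$ is prime to $n$.
After a central twist, we may assume that $\mu=(\mu_1,\dots,\mu_f)$ is a tuple of partitions.

For $0\ne x\in L^n$ put $\ord(x)=\min_i(i+n\val(x_i))$.
For a lattice $\Lambda\subset L^n$ put $A(\Lambda)=\ord(\Lambda\setminus\{0\})$.
The {\it extended semi-module}, or extended EL-chart, of a point $(\Lambda_1,\dots,\Lambda_f)\in X_\mu(b)$ consists of the sets $A_k=A(\Lambda_k)$ and the functions
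$$\varphi_k(c)=\max\{j\mid \eta^{m_k}\sigma(x)\in\vp^j\Lambda_k\text{ for some }x\in\Lambda_{k+1}\text{ with }\ord(x)=c\}$$
on $A_{k+1}$; see \cite{Viehmann,Ham}.
It is called {\it top} if it is the value of this invariant on a dense open subset of some $C\in\Irr X_\mu(b)$.
The group $J_b(F)$ acts on extended semi-modules through the simultaneous translations by integers.

\section{Crystal Bases}\label{crystal}
\subsection{Dilation}
By a crystal we mean a disjoint union of highest weight crystals for the dual group.
We write $\hw(\bc)$ for the highest weight of the connected component of $\bc$.
For $\chi\in Y$, let $\bu_\chi$ be the element of weight $\chi$ in $\B_{\chi_\dom}$.
Tensor products follow the convention of \cite{XZ,Sh}:
\begin{equation}\label{tensor}
\ve_\alpha(\bc_1\otimes\dots\otimes\bc_s)=\max_k\Bigl(\ve_\alpha(\bc_k)-\sum_{l<k}\la\alpha,\wt\bc_l\ra\Bigr),
\end{equation}
and $\te_\alpha$ acts on the first factor at which the maximum is attained.
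For dominant $\chi$ this gives
\begin{equation}\label{raise}
\te_\alpha(\bu_\chi\otimes\bc)=\begin{cases}\bu_\chi\otimes\te_\alpha\bc&\text{if }\ve_\alpha(\bc)>\la\alpha,\chi\ra,\\0&\text{otherwise.}\end{cases}
\end{equation}

For $N\ge1$, Kashiwara \cite[Theorem 3.1]{Kas} constructed a unique map $S_N\colon\B_\mu\to\B_{N\mu}$ which multiplies $\wt$, $\ve_\alpha$ and $\phi_\alpha$ by $N$ and satisfies $S_N\te_\alpha=\te_\alpha^NS_N$ and $S_N\tilde f_\alpha=\tilde f_\alpha^NS_N$.
By uniqueness and \eqref{tensor}, it is compatible with restriction to Levi subgroups, and we may identify $S_N(\bc_1\otimes\bc_2)$ with $S_N\bc_1\otimes S_N\bc_2$.
We have $S_N\bu_\chi=\bu_{N\chi}$ and $\hw(S_N\bc)=N\hw(\bc)$.
On a Young tableau, $S_N$ repeats every column $N$ times.

\subsection{Mirkovi\'c-Vilonen Cycles}
Put $\Gr_\mu=K\vp^\mu K/K$.
The irreducible components of $U(L)\vp^\chi K/K\cap\Gr_\mu$ have dimension $\la\rho,\mu+\chi\ra$ and are indexed by the elements $\bc\in\B_\mu$ of weight $\chi$.
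Let $Z_\bc$ be the closure in $\Gr_\mu$ of the component indexed by $\bc$.
It is stable under $B(\cO)$.
The component indexed by $\bu_\chi$ is $U(\cO)\vp^\chi K/K$.
We use the indexing of \cite[\S3.3]{XZ} and \cite[\S1]{Nie}, which goes back to \cite{BG}.
It is compatible with convolution:
\begin{equation}\label{conv}
\overline{Z_{\bc\otimes\bc'}}=\overline{\{u\vp^{\wt\bc}y\mid u\in U(L),\ u\vp^{\wt\bc}K\in Z_\bc,\ y\in Z_{\bc'}\}}.
\end{equation}

For $y\in\Gr$ and $w\in W_0$, define $\chi_w(y)\in Y$ by $y\in wU(L)w^{-1}\vp^{\chi_w(y)}K/K$.
The next lemma is standard.

\begin{lemm}\label{max}
For $v\in V$ and $w\in W_0$, we have $\inv(v,y)\ge w^{-1}(\chi_w(y)-v)$.
Equality holds for at least one $w$.
\end{lemm}
\begin{proof}
Let $\omega$ be a dominant character.
Take the Weyl module of highest weight $\omega$ over $\cO$, and extend scalars to $L$.
For a vector $x$ with weight components $x_\beta$, put $\val_v(x)=\min_\beta(\val(x_\beta)-\la\beta,v\ra)$.
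This function is $K_v$-invariant.
So for $y=gK$, the number $\max_{x\ne0}(\val_v(x)-\val_0(g^{-1}x))$ depends only on $K_vgK$.
Taking $g\in T(L)$ shows that it equals $\la\omega,\inv(v,y)\ra$.
A vector $x$ of weight $w\omega$ is fixed by $wU(L)w^{-1}$, and it gives the value $\la w\omega,\chi_w(y)-v\ra$.
This proves the inequality.

Choose $v'$ close to $v$ in the interior of an alcove, and let $y\in K_{v'}\vp^\chi K/K$.
Choose $w$ such that $w^{-1}(\chi-v')$ is dominant.
Then $w^{-1}(\chi-v)$ is dominant as well, and $K_{v'}\vp^\chi K=(K_{v'}\cap wU(L)w^{-1})\vp^\chi K$.
So $\chi=\chi_w(y)$ and equality holds.
\end{proof}

Let $Z^\circ_\bc\subset Z_\bc$ be a dense open subset on which every $\chi_w$ is constant, with value $\chi_w(\bc)$.
By Lemma \ref{max}, for $\xi\in V$ the vector
$$D_\bc(\xi)=\inv(-\xi,y)=\max_w w^{-1}(\xi+\chi_w(\bc))$$
is independent of $y\in Z^\circ_\bc$.
If $\xi$ is dominant, then $U(\cO)\subset K_{-\xi}$, and hence
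\begin{equation}\label{extremal}
D_{\bu_\chi}(\xi)=(\xi+\chi)_\dom.
\end{equation}

\begin{prop}\label{distance}
If $N\xi\in Y$, then $ND_\bc(\xi)=\hw(\bu_{N\xi}\otimes S_N\bc)$.
\end{prop}
\begin{proof}
First let $N=1$.
By \eqref{conv}, $U(\cO)\vp^\xi Z^\circ_\bc$ is dense in $\overline{Z_{\bu_\xi\otimes\bc}}$.
It lies in $\Gr_{D_\bc(\xi)}$, so $D_\bc(\xi)=\hw(\bu_\xi\otimes\bc)$.

It follows that $D_{S_N\bc}(N\xi)=ND_\bc(\xi)$ for all $\xi\in Y$ and all $N$.
If $w^{-1}\xi$ lies deep in the dominant chamber, then the maxima on both sides are attained at $w$, since no other term is dominant.
Thus $\chi_w(S_N\bc)=N\chi_w(\bc)$ for all $w$.
Therefore $D_{S_N\bc}(N\xi)=ND_\bc(\xi)$ for all $\xi\in V$, and we apply the first case to $S_N\bc$.
\end{proof}

The $\chi_w(\bc)$ are the vertices of the Mirkovi\'c-Vilonen polytope of Anderson and Kamnitzer \cite{Kam}.
Over $\mathbb C$, their behavior under dilation is known, cf.\ \cite{KNS}.
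The argument above also covers mixed characteristic.

\section{Irreducible Components and Crystal Bases}\label{statements}
\subsection{Irreducible Components}
For $\ld\in Y$, let $\up_\ld\in W_M$ be the element such that $\up_\ld^{-1}(\ld-x)$ is $M$-dominant for $x\in\fa_M$.
Let $\B_\mu(\ld_b)$ be the set of elements of $\B_\mu$ whose weight represents $\ld_b$.
We use the following two results.

\begin{theo}[{\cite[Theorem 0.5]{Nie}}]\label{Nie}
Let $C\in\Irr X_\mu(b)$, and let $\ld\in Y$ be such that $C\cap U_P(L)I_M\vp^\ld K/K$ is dense in $C$.
There is an element $\gamma(C)\in\B_\mu(\ld_b)$ with
$$\overline{\{g^{-1}b\sigma(g)K\mid g\in U_P(L)I_M\vp^\ld,\ gK\in C\}}=\up_\ld\overline{Z_{\gamma(C)}}.$$
The map $\gamma$ induces a bijection $J_b(F)\backslash\Irr X_\mu(b)\cong\B_\mu(\ld_b)$.
\end{theo}

\begin{theo}[{\cite[Theorem 3.1.1]{ZZ}, \cite[Theorem A]{HZZ}}]\label{parahoric}
The stabilizer of any $C\in\Irr X_\mu(b)$ is a parahoric subgroup of $J_b(F)$.
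It is attached to a special vertex.
\end{theo}

The second sentence of Theorem \ref{parahoric} is needed only for Corollary \ref{basic}.

\subsection{Construction}\label{construction}
Let $\alpha\in\Delta^\circ$, and let $f$ be the size of its $\sigma$-orbit.
For a crystal element $\bc$, put $\te^\sigma_\alpha\bc=\te_{\sigma^{-k}\alpha}\bc$, where $k\in\{0,\dots,f-1\}$ is the least index maximizing
$$\ve_{\sigma^{-k}\alpha}(\bc)-\sum_{0\le l<k}\la\sigma^{-l}\alpha,\wt\bc\ra.$$
If $G$ is split, then $\te^\sigma_\alpha=\te_\alpha$.

Let $\bb\in\B_\mu(\ld_b)$, and let $N$ be a common denominator of the $d_\alpha$.
Put
$$\bb^*=\Bigl(\prod_{\alpha\in\Delta^\circ}(\te_\alpha^\sigma)^{Nd_\alpha}\Bigr)S_N\bb,$$
where operators with larger $d_\alpha$ act first.
Ties occur only between different components of $\Delta^\circ$, whose operators commute.
We will see that $\bb^*\ne0$.

By \eqref{d}, $(\wt\bb^*)^\diamond=N\nu$.
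So the first equation below defines a coset of $Y_\Q^\sigma$, and we can choose $\xi\in Y_\Q$ with
\begin{equation}\label{xi}
\sigma\xi-\xi=\frac{\wt\bb^*}N-\nu,\qquad
\min_{k\in\Z}\Bigl(\la\sigma^k\alpha,\xi\ra-\frac{\ve_{\sigma^k\alpha}(\bb^*)}N\Bigr)=0\quad(\alpha\in\Delta).
\end{equation}
The vector $\xi$ is dominant, and it is unique up to a central $\sigma$-invariant vector.
Replacing $N$ by $NN'$ replaces $\bb^*$ by $S_{N'}\bb^*$, so it does not affect $\xi$.

Finally, choose $\tw=\vp^\ld\up\in Y\rtimes W_M$ such that
\begin{equation}\label{w}
\theta\ld-\ld\equiv\wt\bb\pmod{\Z\Phi_M^\vee},\qquad v:=\tw(-\xi)=\ld-\up\xi\in\overline{\fa_M}.
\end{equation}
The first condition involves only the class of $\ld$ in $\pi_1(M)$.
It can be met because $\ld_b$ lifts $\kappa_M(b)$, and it is automatic if $G$ is split.
The second is then met by using the affine Weyl group of $M$.
Put $\cP=K_v\cap P(L)$ and $\cQ=K_v\cap Q(L)$.

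\begin{theo}\label{main}
For any choices as above, the closure of
$$\{gK\mid g\in\cQ\tw,\ g^{-1}b\sigma(g)K\in Z_\bb\}$$
in $X_\mu(b)$ is an element $C(\bb)$ of $\Irr X_\mu(b)$.
It has the following properties.
\begin{enumerate}[(i)]
\item A dense open subset of $C(\bb)$ lies in $\cP\vp^\ld K/K$, and $\gamma(C(\bb))=\bb$.
\item The stabilizer of $C(\bb)$ in $J_b(F)$ is $J_b(F)\cap K_v$.
\end{enumerate}
\end{theo}

Fix $\ld=\ld(\bb)$ and $v=v(\bb)$ for each $\bb$.
With Theorem \ref{Nie}, we obtain the bijection of $J_b(F)$-sets
$$\bigsqcup_{\bb\in\B_\mu(\ld_b)}J_b(F)/(J_b(F)\cap K_{v(\bb)})\longrightarrow\Irr X_\mu(b),\qquad j\longmapsto jC(\bb).$$

\subsection{Top Semi-Modules}
Let $\tW^\theta$ be the centralizer of $\theta$ in $\tW$.
For generic $v'$, the group $K_{v'}$ in the next corollary is a $\theta$-stable Iwahori subgroup.
Its orbits are the group-theoretic form of semi-modules.

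\begin{coro}\label{basic}
Let $b$ be basic, and let $v'\in V$ satisfy $\theta v'=v'+\nu$.
A $K_{v'}$-orbit in $\Gr$ meets $X_\mu(b)$ in dimension $\dim X_\mu(b)$ if and only if it contains $\vp^{x\ld(\bb)}K$ for some $\bb\in\B_\mu(\ld_b)$ and some $x\in\tW^\theta$ with $v(\bb)-x^{-1}v'$ dominant.
\end{coro}

Now consider the setting of \S\ref{ESM}.
An element $\bb\in\B_\mu(\ld_b)$ is a tuple of semistandard tableaux $(\bb_1,\dots,\bb_f)$, each read by columns from right to left.
Take $N=n$, and take $\Delta^\circ$ in the first factor.
Then $\bb_1^*\otimes\dots\otimes\bb_f^*$ is obtained from $\bb_1\otimes\dots\otimes\bb_f$ in two steps.
We repeat each column $n$ times, and we apply the $\te_i^{\,r_i}$ in the order of decreasing $r_i$, where $r_i$ is the residue of $im$ modulo $n$.

Choose $a\in\Z^n$ with $a(i)-a(i+1)=\ve_i(\bb_1^*\otimes\dots\otimes\bb_f^*)$.
Write $\bc^{>j}$ for a tableau $\bc$ with its first $j$ columns deleted.
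For $1\le k\le f$ and $j\ge0$, put
$$a_{k,j}=a+\sum_{l<k}\wt\bb_l^*+\wt\bigl((\bb_k^*)^{>nj}\bigr),\qquad A_{k,j}=\bigcup_{i}\,(a_{k,j}(i)+n\Z_{\ge0}).$$

\begin{theo}\label{semi}
Up to translation, the top extended semi-module corresponding to $\bb$ is given by
$$A_k=A_{k,j}\quad(j\ge\mu_k(1)),\qquad \varphi_k(c)=\max\{j\ge0\mid c+m_k-nj\in A_{k,j}\}.$$
Conversely, $\bb$ is recovered as follows.
We have $A_{k,j}=\{c+m_k-nj\mid\varphi_k(c)\ge j\}$, the vector $a_{k,j}$ lists $A_{k,j}\setminus(A_{k,j}+n)$ in decreasing order, and the $j$-th column of $\bb_k$ is $\{i\mid a_{k,j}(i)\notin A_{k,j-1}\}$.
\end{theo}

\begin{rema}
For $f=1$, the proof shows that $A_{1,j}=A(\Lambda\cap\vp^{-j}b\sigma\Lambda)$ for generic $\Lambda\in C(\bb)$.
These lattices form the unique lift of $\Lambda$ to the convolution variety of \cite{Sh}.
So the $A_{1,j}$ are the semi-modules of the cocharacters constructed in \cite[Theorem A]{Sh}.
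For minuscule $\mu$, the recovery rule is the cotype map of \cite{HV}.
\end{rema}

\subsection{Examples}
Let $f=1$, $n=5$ and $m=12$, and let $\bb$ have rows $1133/224/345/55$.
This is the example of \cite[\S4.3]{Sh}.
Here $(r_1,\dots,r_4)=(2,4,1,3)$.
With exponents denoting repeated letters,
$$\bb^*=\te_3\te_1^2\te_4^3\te_2^4S_5\bb=1^{12}2^23^6\,/\,2^{10}4^5\,/\,3^64^45^5\,/\,4^35^7.$$
Its numbers $\ve_1,\dots,\ve_4$ are $2,6,3,3$, so we may take $a=(14,12,6,3,0)$.
The vectors $a_{1,3},a_{1,2},a_{1,1},a_{1,0}$ are
$$(14,12,11,3,0),\quad(16,14,12,8,5),\quad(21,19,13,12,10),\quad(26,24,18,15,12).$$
The values of $\varphi$ at the entries of $a$ are $4,2,3,3,0$.
The cocharacter found in \cite{Sh} is $(0,1,2,0,2)$.
Its semi-module has generators $15,13,7,4,1$, a translate of $a$.

Next let $G=\mathrm{PGSp}_4$, with simple roots $\alpha_1=e_1-e_2$ and $\alpha_2=2e_2$.
Let $\mu=(\frac12,\frac12)$ and let $b$ be basic.
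This $b$ is neither unramified nor superbasic.
We have $\ld_b=(-\frac12,\frac12)$, $\Delta^\circ=\{\alpha_1\}$ and $d_{\alpha_1}=\frac12$.
For $N=2$ we get $\bb^*=\bu_{\ld_b}\otimes\bu_{-\ld_b}$, so $\xi=(\frac12,0)$.
We may take $\ld=0$ and $v=(0,-\frac12)$, which is a non-special vertex for $G(L)$.
The component is $K_vK/K\cong\mathbb P^1$, as for the supersingular locus of Siegel threefolds.

\section{Proofs of the Main Results}\label{proof}
In \S\ref{words} and \S\ref{equation} we show that $D_\bb(\xi)=\sigma\xi+\nu$.
In \S\ref{lang} we pull $Z_\bb$ back along a Lang map and obtain components with invariant $\bb$.
In \S\ref{stabilizer} we show that there is only one such component and find its stabilizer.
The statements on semi-modules follow in \S\ref{end}.

\subsection{A Computation in Type $A$}\label{words}
\begin{lemm}\label{typeA}
Let $\bc=\bc_1\otimes\dots\otimes\bc_s$ be a tensor product of elements of $\GL_n$-crystals.
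Let $r_1,\dots,r_{n-1}$ be distinct integers with $0<r_i<N$, and put $r_0=r_n=0$.
Assume that
$$N\la\alpha_i,\wt\bc\ra=r_{i-1}-2r_i+r_{i+1}\qquad(1\le i<n).$$
Apply the operators $\te_i^{\,r_i}$ to $S_N\bc$ in the order of decreasing $r_i$.
\begin{enumerate}[(i)]
\item The result $\bc^*=\bc_1^*\otimes\dots\otimes\bc_s^*$ is non-zero.
\item Let $x_1\in\Z^n$ satisfy $\la\alpha_i,x_1\ra=\ve_i(\bc^*)$ for all $i$, and put $x_{k+1}=x_k+\wt\bc_k^*$.
For $1\le k\le s$, the weight $x_k$ is dominant, and $\bu_{x_k}\otimes\bc_k^*$ is a highest weight element obtained from $\bu_{x_k}\otimes S_N\bc_k$ by operators $\te_i$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $J_i^+$ be the set of $j\in\{i-1,i+1\}$ with $r_j>r_i$, and let $J_i^-$ be the set of those with $0<r_j<r_i$.
The congruence $r_{i-1}+r_{i+1}\equiv2r_i\pmod N$ has two consequences.
\begin{enumerate}[(a)]
\item $\sum_{j\in J_i^-}r_j<r_i$.
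\item For $J\subset J_i^+$, every positive integer congruent to $\sum_{j\in J}r_j$ modulo $N$ exceeds $r_i$.
\end{enumerate}
Only sums of two terms need an argument.
In (a) such a sum is less than $2r_i$, so it is at most $2r_i-N$.
In (b) it lies strictly between $2r_i$ and $2N$, so it equals $2r_i+N$ and its least positive residue is $2r_i$.

After twisting by powers of the determinant, we regard each $\bc_k$ as a word in the letters $1,\dots,n$.
Then $S_N\bc$ consists of $\ell$ {\it blocks} of $N$ equal letters, where $\ell$ is the length of $\bc$.
For a word $\bw$, let $h_i(\bw,t)$ be the number of letters $i+1$ minus the number of letters $i$ among its first $t$ letters.
By \eqref{tensor}, $\ve_i(\bw)=\max_th_i(\bw,t)$.
For $r\le\ve_i(\bw)$, the operator $\te_i^{\,r}$ changes $i+1$ to $i$ at the positions where $h_i(\bw,\cdot)$ first takes each of its $r$ largest values.

\smallskip
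{\it Step 1: the operator $\te_i^{\,r_i}$ changes the last $r_i$ letters of a single block.}
We call this change {\it move $i$}.
We denote the number of its block by $l_i$ and put $t_i=Nl_i-r_i$.
Let $g_i(t)$ be the number of changed positions which are at most $t$.
Move $i$ subtracts $2g_i$ from $h_i$ and adds $g_i$ to $h_{i\pm1}$.

Assume the claim for all $j$ with $r_j>r_i$, and let $\bw$ be the word obtained after these moves.
Put $h^0=h_i(S_N\bc,\cdot)$ and
$$h=h_i(\bw,\cdot)=h^0+\sum_{j\in J_i^+}g_j.$$
Each block of $\bw$ is weakly decreasing, and its letters are either all greater than $i$ or all at most $i$.
So $h$ is monotone along each block.
By (a), $h(N\ell)=2r_i-\sum_{j\in J_i^-}r_j>0$.
Hence the least $l_i$ with $h(Nl_i)=\max h$ is positive.
By (b), $h(Nl_i)-h(Nl)>r_i$ for $0\le l<l_i$.
Thus $h<\max h-r_i$ before block $l_i$, and this block ends with more than $r_i$ letters $i+1$.
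This proves the claim, and with it (i).

\smallskip
{\it Step 2: the function $h^*=h_i(\bc^*,\cdot)$ attains its maximum at $t_i$.}
We have $h^*=h-2g_i+\sum_{j\in J_i^-}g_j$.
For $t\le t_i$ we have $h(t)\le h(t_i)$ and $g_i(t)=0$.
The $g_j$ are non-decreasing, so $h^*(t)\le h^*(t_i)$.
On $[t_i,Nl_i]$ the function $h^*$ is non-increasing, because the last $r_i$ letters of block $l_i$ are at most $i$.
For $t\ge Nl_i$, (a) gives
$$h^*(t)-h^*(t_i)\le r_i-2r_i+\sum_{j\in J_i^-}r_j<0.$$

\smallskip
{\it Step 3: reordering the moves.}
By \eqref{tensor}, $\ve_i(\bc_k^*)\le\la\alpha_i,x_k\ra$ for all $i$.
So $x_k$ is dominant and $\bu_{x_k}\otimes\bc_k^*$ is a highest weight element.

The $t_i$ are distinct.
Starting again from $S_N\bc$, perform the moves in the order of increasing $t_i$.
Within each block this is the original order, so the result is again $\bc^*$.
Let $\bw'$ be the word just before move $i$, and put $h'=h_i(\bw',\cdot)$.
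This word agrees with $\bc^*$ up to position $t_i$, with $\bw$ on block $l_i$, and with $S_N\bc$ after that block.
By Step 2, $h'\le\ve_i(\bc^*)$ on $[0,t_i]$, and $h'$ rises from $\ve_i(\bc^*)$ to $\ve_i(\bc^*)+r_i$ on $[t_i,Nl_i]$.
For $t\ge Nl_i$ we have
$$h'(t)-h'(Nl_i)=h^0(t)-h^0(Nl_i)\le h(t)-h(Nl_i)\le0.$$
Suppose that block $l_i$ belongs to the $k$-th factor $\bw'_k$, and that $t$ letters precede this factor.
Then $\la\alpha_i,x_k\ra=\ve_i(\bc^*)-h'(t)$, and so $\ve_i(\bw'_k)=\la\alpha_i,x_k\ra+r_i$.
By \eqref{raise}, $\te_i^{\,r_i}$ acts on $\bu_{x_k}\otimes\bw'_k$ as move $i$.
This proves (ii).
\end{proof}

\subsection{The Equation for $\xi$}\label{equation}
\begin{prop}\label{fixed}
The element $\bb^*$ is non-zero, and the following hold.
\begin{enumerate}[(i)]
\item Let $z\in\fz_\Q$ be such that $\xi+z$ is dominant.
Then $D_\bb(\xi+z)=\sigma\xi+\nu+z$ if and only if $z$ is dominant.
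\item There are $u\in W_M$ and $\chi\in\wt\bb+\Z\Phi_M^\vee$ with $u(\sigma\xi+\nu)=\xi+\chi$.
\end{enumerate}
\end{prop}
\begin{proof}
Restrict $\B_\mu$ to the dual group of $M$.
The connected component of $\bb$ is a product of crystals of type $A$, one for each component of $\Delta_M$.
Let $\Pi=\{\alpha_1,\dots,\alpha_{n-1}\}$ be a component of $\Delta^\circ$ with $f$ conjugates.
For $1\le k\le f$, let $\bc_k$ be the factor of $\bb$ at $\sigma^{1-k}\Pi$, viewed in a $\GL_n$-crystal.
By \eqref{tensor}, $\te^\sigma_{\alpha_i}$ acts as $\te_i$ on $\bc=\bc_1\otimes\dots\otimes\bc_f$.
Pairing \eqref{d} with $fN\alpha_i$ shows that Lemma \ref{typeA} applies with $r_i=Nd_{\alpha_i}$.
As $\Pi$ is arbitrary, $\bb^*\ne0$.

We claim that
\begin{equation}\label{match}
\la\alpha_i,x_k\ra=N\la\sigma^{1-k}\alpha_i,\xi\ra\qquad(1\le k\le f).
\end{equation}
By \eqref{xi}, both sides increase by $\la\alpha_i,\wt\bc_k^*\ra$ from $k$ to $k+1$.
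After subtracting $\ve_i(\bc_k^*)$, both have minimum $0$ over $k$, by \eqref{tensor} and \eqref{xi}.
This proves \eqref{match}.

Enlarge $N$ so that $N\xi$ and $Nz$ lie in $Y$.
Recall that $z$ is orthogonal to $\Delta_M$.
By Lemma \ref{typeA}, \eqref{match} and \eqref{raise}, operators $\te_\alpha$ with $\alpha\in\Delta_M$ carry $\bu_{N(\xi+z)}\otimes S_N\bb$ to $\bu_{N(\xi+z)}\otimes\bb^*$.
The latter element has weight $N(\sigma\xi+\nu+z)$.
By Proposition \ref{distance}, the equality in (i) holds exactly when it is a highest weight element.
This means that $\ve_\alpha(\bb^*)\le N\la\alpha,\xi+z\ra$ for all $\alpha\in\Delta$.
Since $z$ is $\sigma$-invariant, \eqref{xi} shows that this is equivalent to the dominance of $z$.

For $z=0$, the same argument applies to the group $M$ and gives $D^M_\bb(\xi)=\sigma\xi+\nu$.
Now (ii) follows from Lemma \ref{max} for $M$.
\end{proof}

\begin{lemm}\label{v}
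We have $\theta v=v+\nu$, $v\in\fa_M$ and $\up=\up_\ld$.
\end{lemm}
\begin{proof}
With $u$ and $\chi$ as above, $\vp^\chi u\sigma$ maps $-\xi$ to $-\xi+\nu$.
So its conjugate by $\tw$ maps $v$ to $v+\nu$.
By \eqref{w}, this conjugate is $x\theta$ with $x\in\Z\Phi_M^\vee\rtimes W_M$.
Both $\theta v$ and $v+\nu$ lie in $\overline{\fa_M}$, which is a fundamental domain for this group.
Hence they are equal.
The set of walls of $\fa_M$ containing $v$ is therefore $\theta$-stable.
It cannot contain all the walls of a simple factor, so it is empty by \S\ref{element}.
Finally, $\up^{-1}(\ld-v)=\xi$ is dominant.
\end{proof}

\subsection{The Lang Map}\label{lang}
Put $\ld'=\theta\ld$.
By Lemma \ref{v}, there is $\up'\in W_M$ with
\begin{equation}\label{ends}
\ld-v=\up\xi,\qquad\ld'-v=\up'(\sigma\xi+\nu).
\end{equation}
Both vectors pair non-negatively with the roots of $U_P$.
Writing $U_P^-$ for the opposite group, we obtain
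\begin{equation}\label{incl}
K_\chi\cap U_P(L)\subset K_v,\qquad K_v\cap U_P^-(L)\subset K_\chi\qquad(\chi=\ld,\ld').
\end{equation}
Lemma \ref{v} also gives $\cP=(K_v\cap U_P(L))I_M$.
In this subsection, $\cR$ denotes either $\cP$ or $\cQ$.

\begin{lemm}\label{orbit}
We have $\tw Z_\bb^\circ\subset\cP\vp^{\ld'}K/K$ and
$$\dim\cR\vp^{\ld'}K/K-\dim Z_\bb=\dim\cR\vp^\ld K/K-\dim X_\mu(b).$$
\end{lemm}
\begin{proof}
Choose a small $z\in\fz_\Q$ which is positive on $\Delta\setminus\Delta_M$, and let $y\in Z_\bb^\circ$.
By Proposition \ref{fixed} and \eqref{ends},
$$\inv(v-z,\tw y)=D_\bb(\xi+z)=\sigma\xi+\nu+z=\inv(v-z,\vp^{\ld'}K).$$
By \eqref{w}, the points $\tw y$ and $\vp^{\ld'}K$ lie in the same connected component of $\Gr$.
So they lie in the same $K_{v-z}$-orbit.
The Iwahori factorization gives $K_{v-z}\subset\cP\,(K_v\cap U_P^-(L))$, and the first assertion follows from \eqref{incl}.

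For $\chi=\ld,\ld'$, counting root subgroups with \eqref{incl} gives
$$\dim\cR\vp^\chi K/K=\dim I_M\vp^\chi K/K+\sum_{\alpha\in\Phi_+\setminus\Phi_M}\bigl(\la\alpha,\chi\ra-\lceil\la\alpha,v\ra\rceil\bigr).$$
The first term is the same for $\ld$ and $\ld'$, because $\theta(I_M)=I_M$.
The sum of the roots in $\Phi_+\setminus\Phi_M$ is fixed by $W_M$ and $\sigma$.
By \eqref{ends}, the dimension for $\ld'$ thus exceeds that for $\ld$ by $\la2\rho,\nu\ra$.
Now use \eqref{dim}.
\end{proof}

Since $\theta v=v+\nu$, we have $\theta(\cR)\subset\cR$.
Let $\overline\cR$ be the quotient of $\cR$ by its intersection with a Moy-Prasad subgroup of $K_v$, of positive depth and small enough to fix $\vp^\ld K$ and $\vp^{\ld'}K$.
This is a connected algebraic group with an endomorphism $\theta$.

We have $\cR=(K_v\cap U_Q(L))\rtimes(\cR\cap H(L))$.
On the second factor $\theta$ is a Frobenius, so the Lang map $\cL(h)=h^{-1}\theta(h)$ is surjective there.
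On the first factor the iterates of $\theta$ tend to $1$, and $g=\cL(h)$ for $h^{-1}=g\,\theta(g)\,\theta^2(g)\cdots$.
Hence $\cL$ is surjective on $\cR$, and likewise on the kernel of $\cR\to\overline\cR$.
It follows that $\cL\colon\overline\cR\to\overline\cR$ is a finite Galois covering.
Its group $\overline\cR^\theta$ is a quotient of $\cR^\theta=J_b(F)\cap\cR$.

Let $\pi,\pi'\colon\overline\cR\to\Gr$ be the orbit maps of $\vp^\ld K$ and $\vp^{\ld'}K$.
The stabilizers $\cR\cap K_\ld$ and $\cR\cap K_{\ld'}$ are generated by $T(\cO)$ and affine root subgroups, so they are connected.
Put
$$\Sigma_\cR=\pi'^{-1}(\tw Z_\bb),\qquad X_\cR=\pi(\cL^{-1}\Sigma_\cR).$$
For $g=h\tw$ we have $g^{-1}b\sigma(g)K=\tw^{-1}\pi'(\cL(h))$.
Thus $X_\cP\subset X_\cQ\subset X_\mu(b)$, and $X_\cQ$ is the set in Theorem \ref{main}.

\begin{prop}\label{components}
\begin{enumerate}[(i)]
\item The variety $\Sigma_\cR$ is irreducible, and $\cL^{-1}\Sigma_\cR=\pi^{-1}X_\cR$.
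\item The irreducible components of the closure of $X_\cR$ in $X_\mu(b)$ belong to $\Irr X_\mu(b)$, and $\cR^\theta$ permutes them transitively.
Each such component $C$ satisfies $\cL(\pi^{-1}C)=\Sigma_\cR$.
\item For $\cR=\cP$, each such $C$ satisfies $\gamma(C)=\bb$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $c$ be the number in Lemma \ref{orbit}.
By that lemma and the connectedness of the stabilizers, $\Sigma_\cR$ is irreducible of codimension $c$ in $\overline\cR$.
So the components of $\cL^{-1}\Sigma_\cR$ have codimension $c$, map onto $\Sigma_\cR$, and are permuted transitively by $\overline\cR^\theta$.

The set $\cL^{-1}\Sigma_\cR$ is closed in $\pi^{-1}X_\mu(b)$, which has codimension at least $c$ by Lemma \ref{orbit}.
So each of its components is a component of $\pi^{-1}X_\mu(b)$ of codimension $c$.
As $\pi$ is a bundle with irreducible fibers, such a component is $\pi^{-1}C$ for some $C\in\Irr X_\mu(b)$.
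This proves (i) and (ii).

For (iii), note that $U_P(L)I_M\vp^\ld K/K$ lies in the semi-infinite orbit $\up U(L)\up^{-1}\vp^\ld K/K$.
The subset $\cP\vp^\ld K/K$ is closed in the latter, being an orbit of the pro-unipotent group $K_v\cap\up U(L)\up^{-1}$ on an increasing union of affine spaces.
So $C\cap U_P(L)I_M\vp^\ld K/K\subset\cP\vp^\ld K/K$.
By \eqref{incl}, the stabilizer of $\vp^\ld K$ in $U_P(L)I_M$ lies in $\cP$.
Hence every $g$ occurring in Theorem \ref{Nie} lies in $\cP\vp^\ld$.
By (ii), the set considered there is $\vp^{-\ld}\pi'(\Sigma_\cP)$.
It is dense in $\up Z_\bb$ by Lemma \ref{orbit}.
Since $\up=\up_\ld$, we get $\gamma(C)=\bb$.
\end{proof}

\subsection{The Stabilizer}\label{stabilizer}
Now let $\cR=\cQ$ and $\Sigma=\Sigma_\cQ$.
We have $\cQ^\theta=J_b(F)\cap K_v$.
Let $\mathsf H$ be the reductive quotient of $\cQ$.
It has Frobenius $\theta$ and root system
$$\Psi=\{\alpha\in\Phi_H\mid\la\alpha,v\ra\in\Z\},$$
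and $\cQ^\theta$ maps onto $\mathsf H^\theta$.
Since $\Psi\cap\Phi_M=\emptyset$, the negative roots in $\Psi$ define a $\theta$-stable Borel subgroup $\mathsf B^-$.

For $z\in V$, let $\mathsf H_z$ be the parabolic subgroup with roots $\{\alpha\in\Psi\mid\la\alpha,z\ra\ge0\}$.
It is the image of $\cQ\cap K_{v-z}$.
In particular, $\cQ\cap K_\ld$ maps onto $\mathsf P=\mathsf H_{v-\ld}$, and $\cQ\cap K_{\ld'}$ maps onto $\theta(\mathsf P)$.
Both maps have connected kernel, and $\mathsf P\supset\mathsf B^-$ by \eqref{ends}.

By definition, $\Sigma$ is stable under right multiplication by $\cQ\cap K_{\ld'}$.
By Proposition \ref{components} (i), it is stable under $g\mapsto p^{-1}g\theta(p)$ for $p\in\cQ\cap K_\ld$.
So it is also stable under left multiplication by $\cQ\cap K_\ld$.
Its image in $\mathsf H$ is irreducible, and hence contains a dense open double coset $\mathsf O=\mathsf Pw\,\theta(\mathsf P)$.
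The minimality of $\xi$ enters through the next lemma.

\begin{lemm}\label{minimal}
\begin{enumerate}[(i)]
\item If $z\in\fz$ is orthogonal to $\Psi$, then $z$ is central in $H$.
\item No proper $\theta$-stable parabolic subgroup of $\mathsf H$ contains $\mathsf P$ and $\mathsf O$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $z\in\fz_\Q$ be such that $\mathsf H_z$ contains $\mathsf P$ and $\mathsf O$.
We claim that $z$ is $H$-dominant.
After adding a multiple of $\nu$ and rescaling, we may assume that $z$ is small and positive on the roots of $U_Q$.

We first check that $\xi+z$ is dominant.
It suffices to consider $\alpha\in\Delta_H$ with $\la\alpha,\xi\ra=0$.
Then $\up\alpha$ is orthogonal to $\ld-v$, so it is a root of $\mathsf P$.
Hence $\la\alpha,z\ra=\la\up\alpha,z\ra\ge0$.

The preimage of $\mathsf H_z$ in $\cQ$ lies in $K_{v-z}$, and $\Sigma$ maps into $\overline{\mathsf O}\subset\mathsf H_z$.
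So $\tw Z_\bb^\circ\subset K_{v-z}\vp^{\ld'}K/K$, and
$$D_\bb(\xi+z)=(\ld'-v+z)_\dom=\sigma\xi+\nu+z.$$
The claim now follows from Proposition \ref{fixed} (i).

In (i) we may assume that $z$ is rational, and we apply the claim to $\pm z$.
For (ii), a $\theta$-stable parabolic subgroup containing $\mathsf P$ has the form $\mathsf H_z$, where $z$ is the sum of the coroots of its unipotent radical.
This $z$ is fixed by the linear part of $\theta$, so $z\in\fz_\Q$.
If $\mathsf H_z\supset\mathsf O$, the claim shows that $\mathsf H_z$ contains all positive root subgroups.
It also contains $\mathsf B^-$, so it equals $\mathsf H$.
\end{proof}

\begin{lemm}\label{onto}
Let $C$ be an irreducible component of the closure of $X_\cQ$.
The stabilizer of $C$ in $\cQ^\theta$ maps onto $\mathsf H^\theta$.
\end{lemm}
\begin{proof}
Put $\widetilde{\mathsf O}=\{h\in\mathsf H\mid h^{-1}\theta(h)\in\mathsf O\}$.
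By Bonnaf\'e-Rouquier \cite[Theorem 2]{BR}, the Deligne-Lusztig variety $\widetilde{\mathsf O}/\mathsf P$ is irreducible if and only if the condition in Lemma \ref{minimal} (ii) holds.
So $\widetilde{\mathsf O}$ is irreducible.

Let $\Sigma^\circ\subset\Sigma$ be the preimage of $\mathsf O$, a dense open subset.
The map $\Sigma^\circ\to\mathsf O$ is equivariant for $(\cQ\cap K_\ld)\times(\cQ\cap K_{\ld'})$, which acts transitively on $\mathsf O$.
The stabilizer of $w$ is an extension of $\mathsf P\cap w\theta(\mathsf P)w^{-1}$ by a connected group.
So it is connected, and it preserves each irreducible component of the fiber over $w$.
As $\Sigma^\circ$ is irreducible, $\Sigma^\circ\to\mathsf O$ is a homogeneous bundle with irreducible fibers.
Hence $\Sigma^\circ\times_{\mathsf O}\widetilde{\mathsf O}$ is irreducible.

This fiber product is the quotient of the Galois covering $\cL^{-1}\Sigma^\circ$ by the kernel of $\overline\cQ^\theta\to\mathsf H^\theta$.
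So this kernel acts transitively on the irreducible components of $\cL^{-1}\Sigma$.
The lemma follows.
\end{proof}

\subsection{End of the Proofs}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
The image of $v+\fz$ in the reduced building of $H(L)$ is an apartment of $J_b$.
Let $C$ be an irreducible component of the closure of $X_\cQ$.
By Theorem \ref{parahoric}, its stabilizer is the parahoric subgroup of a point in the building of $J_b$.
The parahoric subgroup $\cQ^\theta$ acts transitively on the apartments containing $v$.
After translating $C$ by $\cQ^\theta$, we may therefore assume that its stabilizer is $J_b(F)\cap K_{v-z}$ with $z\in\fz$.

By Lemma \ref{onto}, the $\theta$-stable parabolic subgroup $\mathsf H_z$ contains $\mathsf H^\theta$.
The opposite unipotent radical then has no non-trivial rational point, so $\mathsf H_z=\mathsf H$.
By Lemma \ref{minimal} (i), $z$ is central in $H$.
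Hence the stabilizer of $C$ is $J_b(F)\cap K_v=\cQ^\theta$.

Since $\cQ^\theta$ permutes the components transitively, $C$ is the whole closure of $X_\cQ$.
Finally $X_\cP\subset X_\cQ$, so (i) follows from Proposition \ref{components} for $\cP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{basic}]
The group $\tW^\theta$ is the Iwahori-Weyl group of $J_b$, and we lift its elements to $J_b(F)$.
For $x\in\tW^\theta$, the vector $z=v-x^{-1}v'$ lies in $\fz$.
If $z$ is dominant, then $\cP\subset K_{v-z}$.
So a dense open subset of $xC(\bb)$ lies in $K_{v'}\vp^{x\ld}K/K$.

Conversely, an orbit meeting $X_\mu(b)$ in top dimension contains a dense open subset of some $C\in\Irr X_\mu(b)$.
By Theorem \ref{main} and the Bruhat decomposition, $C=jxC(\bb)$ with $j\in J_b(F)\cap K_{v'}$ and $x\in\tW^\theta$.
The vertex $v$ is special for $J_b$ by Theorem \ref{parahoric}.
So we can make $z$ dominant by multiplying $x$ on the right by an element of the Weyl group of $J_b(F)\cap K_v$.
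\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Here $M=G$ and $\cP=\cQ=I_M$.
We have $Z_\bb=\prod_kZ_{\bb_k}$, because \eqref{conv} reduces this to the minuscule case.
Put $e=-\frac1n(1,2,\dots,n)$.
For a lattice $\Lambda$, the vector $n\inv(e,\Lambda)$ lists $A(\Lambda)\setminus(A(\Lambda)+n)$ in decreasing order.

By Lemma \ref{v} and \S\ref{element}, each coordinate $v_k$ of $v$ differs from $e$ by a central vector.
So $a_k=-n\tw_k^{-1}(e)\in\Z^n$ differs from $n\xi_k$ by a central vector.
By \eqref{match}, we may take $a=a_1$; any other choice of $a$ results in a translation.

By Proposition \ref{components}, a generic point $(\Lambda_k)_k\in C(\bb)$ has the form $gK$, where $g\in I_M\tw$ and $y=g^{-1}b\sigma(g)K$ is generic in $Z_\bb$.
Put $\Lambda'_k=\eta^{m_k}\sigma\Lambda_{k+1}=g_ky_k$ and $\Lambda_{k,j}=\Lambda_k\cap\vp^{-j}\Lambda'_k$.
By the definition of $\varphi_k$,
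$$A(\Lambda_{k,j})=\{c+m_k-nj\mid c\in A_{k+1},\ \varphi_k(c)\ge j\}.$$
Also $\Lambda_{k,j}=\Lambda_k$ for $j\ge\mu_k(1)$.
So all assertions except the one on columns will follow from
\begin{equation}\label{goal}
n\inv(e,\Lambda_{k,j})=a_{k,j}.
\end{equation}

Write $\bb_k=\bb_k^{>j}\otimes\bb_k^{\le j}$, where $\bb_k^{\le j}$ consists of the first $j$ columns.
By \eqref{conv}, there is $y'\in Z^\circ_{\bb_k^{>j}}$ such that the relative position of $y'$ and $y_k$ is the shape of $\bb_k^{\le j}$.
Then $g_ky'\subset\Lambda_k$ and $\vp^jg_ky'\subset\Lambda'_k$, so $g_ky'\subset\Lambda_{k,j}$.
Both lattices have colength $\sum_i\max(\mu_k(i)-j,0)$ in $\Lambda_k$, so they are equal.
Hence
$$n\inv(e,\Lambda_{k,j})=n\inv(-a_k/n,y')=nD_{\bb_k^{>j}}(a_k/n).$$
Assume inductively that $a_k=a+\sum_{l<k}\wt\bb_l^*$.
Apply Lemma \ref{typeA} to $\bb_1\otimes\dots\otimes\bb_f$, with the factor $\bb_k$ split as above.
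Together with Proposition \ref{distance}, it shows that the right-hand side equals $a_{k,j}$.
For $j=0$ and $k<f$, the left-hand side equals $a_{k+1}$, which gives the induction step.
This proves \eqref{goal}.

Finally, the $j$-th column of $\bb_k$ is $\bu_\chi$ for some $\chi\in\{0,1\}^n$.
Apply Lemma \ref{typeA} with this column as a separate factor.
With \eqref{extremal}, we obtain
$$a_{k,j-1}=nD_{\bu_\chi}(a_{k,j}/n)=(a_{k,j}+n\chi)_\dom.$$
The entries of $a_{k,j}$ are distinct modulo $n$.
So $\chi(i)=1$ if and only if $a_{k,j}(i)\notin A_{k,j-1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{On the irreducibility of Deligne-Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006).
\bibitem{BG} A.~Braverman and D.~Gaitsgory, \emph{Crystals via the affine Grassmannian}, Duke Math. J. \textbf{107} (2001).
\bibitem{CKV} M.~Chen, M.~Kisin and E.~Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015).
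\bibitem{Ham} P.~Hamacher, \emph{The dimension of affine Deligne-Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015).
\bibitem{HV} P.~Hamacher and E.~Viehmann, \emph{Irreducible components of minuscule affine Deligne-Lusztig varieties}, Algebra Number Theory \textbf{12} (2018).
\bibitem{HZZ} X.~He, R.~Zhou and Y.~Zhu, \emph{Stabilizers of irreducible components of affine Deligne-Lusztig varieties}, arXiv:2109.02594.
\bibitem{Kam} J.~Kamnitzer, \emph{Mirkovi\'c-Vilonen cycles and polytopes}, Ann. of Math. \textbf{171} (2010).
\bibitem{Kas} M.~Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996).
\bibitem{KNS} S.~Kato, S.~Naito and D.~Sagaki, \emph{Tensor products and Minkowski sums of Mirkovi\'c-Vilonen polytopes}, arXiv:1010.0777.
\bibitem{Nie} S.~Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{10} (2022).
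\bibitem{Sh} R.~Shimada, \emph{Semi-modules and crystal bases via affine Deligne-Lusztig varieties}, arXiv:2212.12855.
\bibitem{Sh2} R.~Shimada, \emph{On $\mathbb J$-strata with parahoric stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.
\bibitem{Viehmann} E.~Viehmann, \emph{The dimension of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).
\bibitem{XZ} L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.
\bibitem{ZZ} R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{8} (2020).
\bibitem{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).
\end{thebibliography}
\end{document}
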